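# Exact rates, nonvanishing and uniform convergence for the doubly nonlinear flow of the Poincaré inequality

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Let $\Omega\subset\mathbb R^n$ be a bounded domain, $1<p<\infty$, $X=W^{1,p}_0(\Omega)$ and $J(a)=|a|^{p-2}a$. We consider
$$J(v_t)=\Delta_pv\ \text{ in }\Omega\times(0,\infty),\qquad v=0\ \text{ on }\partial\Omega,\qquad v(0)=g\in X .$$
As in [HL1], a *weak solution* satisfies $v\in L^\infty(0,\infty;X)$, $v_t\in L^p(\Omega\times(0,\infty))$ and $v(0)=g$, and solves the equation in $X^*$ for a.e. $t$. We do not assume uniqueness.

Let $\lambda$ be the first Dirichlet eigenvalue of $-\Delta_p$, and let $\varphi>0$ be the ground state with $\|\varphi\|_p=1$. Let $\lambda_2>\lambda$ be the infimum of the other eigenvalues. Put
$$\mu=\lambda^{1/(p-1)},\qquad u(t)=e^{\mu t}v(t),\qquad R(t)=\frac{\|Dv(t)\|_p^p}{\|v(t)\|_p^p},\qquad E(t)=R(t)-\lambda .$$

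### Known results

The main theorem of Hynd and Lindgren [HL1] says that $u(t)$ converges in $X$ to a multiple $\psi$ of $\varphi$, and that $R(t)\to\lambda$ *provided* $\psi\ne0$. They extended this to homogeneous functionals on Banach spaces in [HL2].

In [HL1] they noted that the convergence is uniform for $p>n$, and asked for uniform convergence for all $p>1$. In [HL3] they proved it for viscosity solutions when $p\ge2$, $\Omega$ is regular, and $g$ is continuous with $|g|\le C\varphi$. Shimoyama [Sh] recently proved qualitative convergence results for a different, "mirror", flow.

For $p\neq2$ I know of no earlier rate of convergence. Nor do I know of a result that excludes $\psi=0$ for a weak solution with $R(t)\to\lambda$.

### New results

Write $m=\max\{2,p\}$ and $\theta=\dfrac{2}{mp(n+1)}$. We measure convergence by the natural distance $d$ of the $p$-Laplacian:
$$d(t)^2=\int_\Omega\big(|D\psi|+|Du(t)-D\psi|\big)^{p-2}|Du(t)-D\psi|^2dx .$$
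It satisfies $\|Du(t)-D\psi\|_p^m\le Cd(t)^2$.

**Theorem A.** *Let $\Omega$ be any bounded domain, $1<p<\infty$, and $v$ any weak solution with $g\ne0$.*

1. *$v(t)\ne0$ for all $t$, and $R(t)$ decreases to an eigenvalue $\lambda_*$. With $\mu_*=\lambda_*^{1/(p-1)}$,*
$$\lim_{t\to\infty}\tfrac1t\log\|Dv(t)\|_p=-\mu_*,\qquad \|Dv(t)\|_p+\|v(t+1)\|_\infty\le Ce^{-\mu_*t}\|Dg\|_p .$$
2. *$\psi\ne0$ if and only if $\lambda_*=\lambda$. In particular, $\psi\ne0$ if $R(0)<\lambda_2$, and $\psi>0$ if $g\ge0$. If $\psi=0$, then $u(t)\to0$ exponentially in $X\cap L^\infty$.*
3. *In all cases $u(t)\to\psi$ in $L^\infty(\Omega)$. If $\psi\ne0$, then $\|u(t)-\psi\|_\infty\le C\sup_{[t-1,t]}d^{\,\theta}$ for large $t$.*
4. *If $p>2$, then $\|Du(t)-D\psi\|_p=O(t^{-1/(p-2)})$.*

The second theorem determines the exact exponential rate under the condition

**(G)** either $p\le2$, or $|D\varphi|\ge c\varphi$ outside a compact subset of $\Omega$, for some $c>0$.

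Thus (G) is no restriction when $p\le 2$. For $p>2$ **it holds in every Lipschitz domain** (Section 7).

Let $A(a)=DJ(a)=|a|^{p-2}\big(\mathrm{Id}+(p-2)\,a\otimes a/|a|^2\big)$, and define
$$Q(\zeta,\eta)=\frac1{p-1}\int A(D\varphi)D\zeta\cdot D\eta,\qquad (\zeta,\eta)=\int\varphi^{p-2}\zeta\eta .$$
Let $H$ be the completion of $H_0=\{\zeta\in X:Q(\zeta,\zeta)<\infty\}$ with respect to $Q$. We show that, under (G), the form $Q$ has discrete spectrum $\lambda=\Lambda_1<\Lambda_2\le\Lambda_3\le\cdots$ relative to $(\cdot,\cdot)$. Set
$$\gamma_j=\mu\Big(\frac{\Lambda_j}{\lambda}-1\Big).$$

**Theorem B.** *Assume (G).*

1. *For every weak solution with $\psi\neq0$, we have $d(t)^2\asymp E(t)$ for large $t$, and*
$$\gamma(v):=\lim_{t\to\infty}-\tfrac1t\log d(t)\quad\text{exists and belongs to }\{\gamma_2,\gamma_3,\dots\}\cup\{\infty\}.$$
*In particular, for every $\gamma<\gamma_2$,*
$$E(t)=O(e^{-2\gamma t}),\quad \|Du(t)-D\psi\|_p=O(e^{-2\gamma t/m}),\quad \|u(t)-\psi\|_\infty=O(e^{-\theta\gamma t}).$$
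2. *The rate $\gamma_2$ is optimal. There is a nonempty open set of data in $X$ for which every weak solution has $\psi\ne0$ and $\gamma(v)=\gamma_2$.*
3. *If $\gamma(v)<\infty$, then $\|u(t)-\psi\|_1\ge c\,d(t)$ for large $t$. So for $p\le2$, $\gamma(v)$ is also the exact rate in $X$ and in $L^p$.*

For $p=2$, $\gamma_2$ is the classical gap $\lambda_2-\lambda$.

**Example.** On an interval, rescale so that $\lambda=p-1$ and a positive multiple $s$ of $\varphi$ satisfies $|s'|^p+s^p=1$. Then $\zeta=ss'$ satisfies $|s'|^{p-2}\zeta'=1-2s^p$, and hence $-(|s'|^{p-2}\zeta')'=2p\,s^{p-2}\zeta$. Since $\zeta$ has exactly one interior zero, Sturm's theorem gives $\Lambda_2=2p$. Therefore $\gamma_2=\frac{p+1}{p-1}\mu$.

I do not claim exponential convergence for $p>2$ without (G). Nor do I claim that the $L^\infty$ rate, or the $X$-rate for $p>2$, is optimal.

### Sources of the methods

The linearized $p$-Laplacian was studied in smooth domains by Takáč [T] and by Brasco and Lindgren [BL]. Stability estimates for the Poincaré inequality are due to Fleckinger-Pellé and Takáč [FT] and to Yessirkegenov and Zhangirbayev [YZ], in $C^2$ or convex domains. We prove the versions we need in rough domains, using a compactness argument in the spirit of Figalli and Zhang [FZ].

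Sharp rates given by a linearized spectrum are known for fast diffusion [BF]. Section 6 adapts L. Simon's three-annulus argument. The $L^\infty$ bound comes from a De Giorgi iteration applied to the energies of obstacle problems, which turn out to decrease along the flow.

## 2. Preliminaries

Constants depend only on $p$ and $\Omega$, except in large-time statements about a fixed solution. Put
$$\chi=1+\tfrac1n,\qquad \ell(w)=\int\varphi^{p-1}w,\qquad \omega=|D\varphi|^{p-2},\qquad V(a)=|a|^{(p-2)/2}a .$$
We use the following known facts.

* In every bounded domain, $\lambda$ is simple and isolated, and eigenfunctions of other eigenvalues change sign. Moreover $\varphi\in L^\infty\cap C^1(\Omega)$. See [L]. By compactness and uniform convexity, normalized minimizing sequences of the Rayleigh quotient subconverge in $X$ to $\pm\varphi$.
* $D\varphi\ne0$ a.e. [Lo]. For $p>2$, $V(D\varphi)\in W^{1,2}_{\rm loc}$. This is the classical difference-quotient estimate, which applies because $\Delta_p\varphi\in C^1(\Omega)$.
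* *Chain rule* [AGS, §1.4]. Let $\mathcal F:L^p\to[0,\infty]$ be convex and lower semicontinuous, and let $w\in W^{1,p}(0,T;L^p)$. Suppose $\nu(t)\in\partial\mathcal F(w(t))$ for a.e. $t$, with $\|\nu(t)\|_{p'}$ bounded by a function in $L^{p'}(0,T)$. Then $\mathcal F(w(t))$ is absolutely continuous on $[0,T]$, with derivative $\int\nu w_t$. In particular, weak solutions satisfy $\frac{d}{dt}\|Dv\|_p^p=-p\|v_t\|_p^p$.

For scalars or vectors $a,b$, define
$$N(a,b)=(|a|+|b|)^{p-2}|b|^2,\qquad K(a,b)=J(a+b)-J(a),$$
$$B(a,b)=\tfrac1p|a+b|^p-\tfrac1p|a|^p-J(a)\cdot b .$$
For $z\in X$ put $\mathcal N(z)=\int N(D\varphi,Dz)$. We freely use the standard inequalities
$$B\asymp K\cdot b\asymp N\asymp|V(a+b)-V(a)|^2,\qquad B\le K\cdot b,\qquad |K|\le C(|a|+|b|)^{p-2}|b|,$$
$$N(a,tb)\le\max\{t^2,|t|^p\}N(a,b),\qquad N(a,b+b')\le CN(a,b)+CN(a,b').$$
The description of $N$ by $V$ gives
$$N(a,b+b')\le CN(a,b)+CN(a+b,b').\tag{2.1}$$

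The function $s\mapsto(|a|+s)^{p-2}s$ is increasing, so $(|a|+|b|)^{p-2}|b||b'|\le N(a,b)+N(a,b')$. Rescaling $b'$ gives, for every $\delta>0$,
$$(|a|+|b|)^{p-2}|b||b'|\le\delta N(a,b)+C_\delta N(a,b'),\tag{2.2}$$
and also the same inequality with $\delta$ and $C_\delta$ interchanged.

Finally, $|b|^p\le C(N(a,b)+|a|^p)$. For $a,b$ in bounded subsets of $L^p$, Hölder's inequality gives
$$c\|b\|_p^m\le\int N(a,b)\le C\|b\|_p^{\min\{2,p\}}.\tag{2.3}$$

### Hardy inequalities

Let $z\in C_c^1(\Omega)$ and $f=z/\varphi$. Testing the equation of $\varphi$ with $\varphi G(f)$ gives
$$\lambda\int\varphi^pG(f)+\int|D\varphi|^p\big(fG'(f)-G(f)\big)=\int G'(f)J(D\varphi)\cdot Dz.\tag{2.4}$$
Take $G=|f|^p$ and write $Pz=Dz-zD\varphi/\varphi$. We obtain Hardy's inequality and Picone's identity:
$$\|zD\varphi/\varphi\|_p\le p'\|Dz\|_p,\qquad \|Dz\|_p^p-\lambda\|z\|_p^p=p\int B(zD\varphi/\varphi,Pz).\tag{2.5}$$
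By density these hold for all $z\in X$, and so does (2.4) with $G=|f|^p$.

If $G$ is Lipschitz and piecewise $C^1$, then approximation and Hardy's inequality show that $\varphi G(z/\varphi)\in X$ for every $z\in X$. So (2.4) also holds for such $G$ and all $z\in X$.

**Lemma 2.1.** *Let $G(s)=N(1,s)$. For all $z\in X$,*
$$\int(\varphi^p+|D\varphi|^p)\,G(z/\varphi)\le C\mathcal N(z).\tag{2.6}$$
*In particular $\int N(\varphi,z)\le C\mathcal N(z)$. Under (G) there is $\xi\in C_c^\infty(\Omega;[0,1])$, with $\xi=0$ if $p\le2$, such that*
$$\|(1-\xi)N(\varphi,z)\|_\chi\le C\mathcal N(z).\tag{2.7}$$

*Proof.* By density and Fatou's lemma we may assume $z\in C^1_c(\Omega)$. We have $\min\{2,p\}G\le sG'\le mG$. By (2.2), for $M>0$,
$$|G'(f)|M^{p-1}|Dz|\le\delta M^pG(f)+C_\delta N(M,|Dz|).$$
Using this in (2.4), with $M=|D\varphi|$ and $\delta$ small, proves (2.6).

Now take $M=\varphi+|D\varphi|$ and $F=N(\varphi,z)=\varphi^pG(f)$. Since $DF=\varphi^{p-1}[(pG-fG')D\varphi+G'Dz]$,
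$$F+|DF|\le CM^pG(f)+CN(M,|Dz|).$$
If $p\le2$, then $N(M,|Dz|)\le N(D\varphi,Dz)$ everywhere. If $p>2$, (G) gives this up to a constant outside a compact set, and we choose $\xi=1$ on that set. In both cases $\|(1-\xi)F\|_{W^{1,1}}\le C\mathcal N(z)$. Sobolev's inequality gives (2.7). ∎

The next lemma is a special case of an estimate of Damascelli and Sciunzi [DS]. We include a local proof.

**Lemma 2.2.** *If $p>2$, then $1/\omega\in L^1_{\rm loc}(\Omega)$.*

*Proof.* Let $W=|D\varphi|^{p/2}\in W^{1,2}_{\rm loc}$ and $\sigma=2(p-2)/p$. Then $|D\varphi|^{p-1}=W^{1+\sigma/2}$ and $\omega=W^\sigma$. Test the equation of $\varphi$ with $\eta^2(\varepsilon+W)^{-\sigma}$, where $\eta\in C_c^\infty(\Omega)$. This is allowed because $D\varphi$ is locally bounded. We get
$$\lambda\int\varphi^{p-1}\eta^2(\varepsilon+W)^{-\sigma}\le\sigma\int\eta^2(\varepsilon+W)^{-\sigma/2}|DW|+2\int|\eta||D\eta||D\varphi| .$$
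Apply Young's inequality to the first term on the right, absorb, and let $\varepsilon\to0$. ∎

## 3. Linearization at the ground state

Let $S$ be $\Omega$ or $\Omega\times(s,t)$. Let $a\in L^p(S)$ be scalar or vector valued with $a\ne0$ a.e., and let $0<\varepsilon_k\to0$. Consider sequences $b_k$ with $\int_SN(a,b_k)=O(\varepsilon_k^2)$.

We say that $b_k$ has *tangent* $\beta$ at $a$ if $|a|^{p-1}b_k/\varepsilon_k\rightharpoonup|a|^{p-1}\beta$ weakly in $L^1$. The tangent is *strong* if, in addition, $b_k/\varepsilon_k\to\beta$ in measure and $\varepsilon_k^{-2}N(a,b_k)$ is uniformly integrable. In that case, by Vitali's theorem, both $|a|^{p-1}b_k/\varepsilon_k$ and $\varepsilon_k^{-2}N(a,b_k)$ converge strongly in $L^1$.

**Lemma 3.1.**

(a) *Every such sequence has a subsequence with a tangent $\beta$, and $\int|a|^{p-2}|\beta|^2<\infty$.*

(b) *If $b_k$ has tangent $\beta$, then each of*
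$$\varepsilon_k^{-2}\int B(a,b_k),\qquad \varepsilon_k^{-2}\int\big(K(a,b_k)\cdot b_k-B(a,b_k)\big)$$
*has lower limit at least $\frac12\int A(a)\beta\cdot\beta$. Both converge to this number if the tangent is strong.*

(c) *If $b_k$ has tangent $\beta$ and $b_k'$ has strong tangent $\beta'$, then $\varepsilon_k^{-2}\int K(a,b_k)\cdot b'_k\to\int A(a)\beta\cdot\beta'$.*

*Proof.* Let $S_k=\{|b_k|\le\sqrt{\varepsilon_k}|a|\}$. Outside $S_k$,
$$N(a,b_k)\ge c\sqrt{\varepsilon_k}\,|a|^{p-1}|b_k|\ge c\,\varepsilon_k|a|^p .$$
Hence $|S\setminus S_k|\to0$ and $\int_{S\setminus S_k}|a|^{p-1}|b_k|/\varepsilon_k=O(\sqrt{\varepsilon_k})$.

The functions $1_{S_k}|a|^{(p-2)/2}b_k/\varepsilon_k$ are bounded in $L^2$, and $|a|^{p/2}\in L^2$. So $b_k$ has tangent $\beta$ exactly when these functions converge weakly in $L^2$ to $|a|^{(p-2)/2}\beta$. This proves (a). For a strong tangent they converge strongly in $L^2$, by Vitali's theorem.

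On $S_k$, Taylor's formula gives, uniformly,
$$B(a,b_k)=\big(\tfrac12+o(1)\big)A(a)b_k\cdot b_k,\qquad K(a,b_k)=A(a)b_k+o(1)|a|^{p-2}|b_k| .$$
Both integrands in (b) are nonnegative, so the lower bounds follow from weak lower semicontinuity in $L^2$. The strong case follows from Vitali's theorem.

For (c), define $S'_k$ in the same way from $b_k'$. On $S_k\cap S_k'$ we pair a weakly and a strongly convergent sequence in $L^2$, which gives the claimed limit. The complement has measure tending to zero. By (2.2) and uniform integrability it contributes at most $C\delta+C_\delta\,o(1)$, and $\delta$ is arbitrary. ∎

Note that $Q(\zeta,\zeta)\asymp\int\omega|D\zeta|^2$. Apply (2.6) to $\varepsilon\zeta$, divide by $\varepsilon^2$ and let $\varepsilon\to0$. This gives
$$\int(\varphi^p+|D\varphi|^p)(\zeta/\varphi)^2\le CQ(\zeta,\zeta)\qquad(\zeta\in H_0).\tag{3.1}$$
By dominated convergence, for $\zeta\in H_0$ the sequences $\varepsilon_k\zeta$ and $\varepsilon_kD\zeta$ have strong tangents $\zeta$ at $\varphi$ and $D\zeta$ at $D\varphi$.

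If $p\le2$, Hölder's inequality gives $\|D\zeta\|_p^2\le CQ(\zeta,\zeta)$, so $H=H_0$. If $p>2$, then $H_0=X$, and (3.1) and Lemma 2.2 identify $H$ with a subspace of $W^{1,1}_{\rm loc}(\Omega)$ on which $Q$ is given by the same integral. In both cases $H$ embeds continuously in $\mathcal L^2:=L^2(\varphi^{p-2}dx)$. The embedding is dense, because $H\supset C_c^\infty(\{D\varphi\ne0\})$.

**For the rest of this section assume (G).**

**Lemma 3.2.** *Let $z_k\in X$ with $\mathcal N(z_k)=O(\varepsilon_k^2)$. Then there is $\zeta\in H$ such that, along a subsequence, $z_k$ has strong tangent $\zeta$ at $\varphi$ and $Dz_k$ has tangent $D\zeta$ at $D\varphi$.*

*Proof.* Put $\zeta_k=z_k/\varepsilon_k$. By (2.6) and Lemma 3.1(a), we may assume that $z_k$ and $Dz_k$ have tangents.

Let $p\le2$. By (2.3), $\zeta_k$ is bounded in $X$, so a subsequence converges to some $\zeta$ weakly in $X$ and a.e. The tangents are then $\zeta$ and $D\zeta$, and $\zeta\in H$ by Lemma 3.1(a). Uniform integrability follows from (2.7).

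Let $p>2$. Then $\zeta_k$ is bounded in $H$, and we may assume $\zeta_k\rightharpoonup\zeta$ in $H$. The set $\{D\varphi\ne0\}$ is open and has full measure. By Rellich's theorem $\zeta_k\to\zeta$ in $L^2_{\rm loc}(\{D\varphi\ne0\})$, and so in measure. The tangents are again $\zeta$ and $D\zeta$.

It remains to prove uniform integrability. We have (2.7), and also
$$\xi N(\varphi,z_k)\le C(\xi z_k^2+|z_k|^p),\qquad \big\||z_k|^p\big\|_\chi\le C\|Dz_k\|_p^p\le C\varepsilon_k^2 .$$
So it suffices to show that $\zeta_k$ converges in $L^2_{\rm loc}(\Omega)$.

Fix $\eta\in C_c^\infty(\Omega)$ and put $h=\eta(\zeta_k-\zeta_l)$. By (3.1), $\int h^2$ and $\int\omega|Dh|^2$ are bounded. Testing the equation of $\varphi$ with $h^2$ gives
$$\lambda\int\varphi^{p-1}h^2\le2\Big(\int\omega|Dh|^2\Big)^{1/2}\Big(\int|D\varphi|^ph^2\Big)^{1/2}\le C\Big(\delta^p+\int_{\{|D\varphi|\ge\delta\}}h^2\Big)^{1/2},$$
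with $C$ independent of $k,l,\delta$. For each $\delta>0$ the last integral tends to $0$ as $k,l\to\infty$. Hence $\eta\zeta_k$ is Cauchy in $L^2$. ∎

**Lemma 3.3.** *The embedding $H\subset\mathcal L^2$ is compact. The lowest eigenvalue of $Q$ is $\lambda$. It is simple, with eigenfunction $\varphi$.*

*Proof.* By density it suffices to consider a $Q$-bounded sequence $\zeta_k\in H_0$. Choose $\varepsilon_k\to0$ so fast that $\mathcal N(\varepsilon_k\zeta_k)=O(\varepsilon_k^2)$ and $\|\varepsilon_k^{-2}N(\varphi,\varepsilon_k\zeta_k)-\varphi^{p-2}\zeta_k^2\|_1\to0$. By Lemma 3.2 and Vitali's theorem, a subsequence of $\zeta_k$ converges in $\mathcal L^2$.

For $\zeta\in H_0$, use (2.4) with $G=\min\{f^2,M\}$ and let $M\to\infty$. Dominated convergence applies by (3.1). Since $A(a)a=(p-1)J(a)$, the result can be written as
$$Q(\zeta,\zeta)-\lambda(\zeta,\zeta)=\frac1{p-1}\int\varphi^2A(D\varphi)D(\zeta/\varphi)\cdot D(\zeta/\varphi).$$
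By (3.1) this identity extends to $H$. The right side vanishes only if $\zeta/\varphi\in W^{1,1}_{\rm loc}(\Omega)$ is constant. ∎

Fix an orthonormal basis $\eta_1=\varphi,\eta_2,\dots$ of $\mathcal L^2$ consisting of eigenfunctions, with eigenvalues $\Lambda_j$. Note that $\ell(\zeta)=(\zeta,\varphi)$.

**Lemma 3.4.** *If $\ell(z)=0$ and $\|Dz\|_p$ is small enough, then*
$$\int B(D\varphi,Dz)-\lambda\int B(\varphi,z)\ \asymp\ \mathcal N(z)\ \asymp\ \int K(D\varphi,Dz)\cdot Dz-\lambda\int K(\varphi,z)z .$$

*Proof.* Both outer expressions are at most $C\mathcal N(z)$. Suppose that one of them is at most $o(\varepsilon_k^2)$ along a sequence with $\ell(z_k)=0$ and $0<\varepsilon_k^2=\mathcal N(z_k)\to0$.

Take $\zeta$ from Lemma 3.2. Then $\ell(\zeta)=0$, and Lemma 3.1(b) gives $Q(\zeta,\zeta)\le\lambda(\zeta,\zeta)$. So $\zeta=0$ by Lemma 3.3. By Lemma 3.1(b) the subtracted term is then $o(\varepsilon_k^2)$. The gradient term is at least $c\varepsilon_k^2$, a contradiction. ∎

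## 4. The Rayleigh quotient and nonvanishing

Write $r(t)=R(t)^{1/(p-1)}$.

**Proposition 4.1.** *If $g\ne0$, then $v(t)\neq0$ for all $t$, and $R$ decreases to an eigenvalue $\lambda_*$. For $s\le t$,*
$$\frac{r(t)}{r(s)}\le\frac{\|Dv(t)\|_p}{\|Dv(s)\|_p}\exp\Big(\int_s^tr\Big)\le1.\tag{4.1}$$
*If $v\ge0$, then $\lambda_*=\lambda$.*

*Proof.* As long as $v(t)\ne0$, put $w=v/\|v\|_p$, $y=-v_t/\|v\|_p$ and $b=y-rw$. Then $-\Delta_pw=J(y)$, so $\int J(y)w=R$. This gives $\|y\|_p\ge r$ and $\int K(rw,b)w=0$. Differentiating $R$, we find
$$-\frac{R'}p=\|y\|_p^p-R\int J(w)y=\int K(rw,b)\,y=\int K(rw,b)\,b\ \ge0.\tag{4.2}$$
By the inequalities of Hölder and Young,
$$-\frac{R'}p\ge\|y\|_p^p-R\|y\|_p\ge\frac1{p'}\big(\|y\|_p^p-Rr\big)\ge0.\tag{4.3}$$
Since $-(\log\|Dv\|_p)'=\|y\|_p^p/R$, this says
$$0\le-(\log\|Dv\|_p)'-r\le-(\log r)' .$$
Integration gives (4.1). Now $\mu\le r\le r(0)$ and $\|v\|_p^p\ge\|Dv\|_p^p/R(0)$. So (4.1) prevents $v$ from reaching $0$ in finite time.

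Let $\lambda_*=\lim R(t)$. Choose $t_k\to\infty$ at which the equation and (4.2) hold, with $R'(t_k)\to0$. By (4.3), $y(t_k)$ is bounded in $L^p$. By (4.2) and (2.3), $b(t_k)\to0$ in $L^p$.

Along a subsequence $w(t_k)\to w_*$ in $L^p$, and then $-\Delta_pw(t_k)\to\lambda_*J(w_*)$ in $L^{p'}$. Since $(-\Delta_p)^{-1}:X^*\to X$ is continuous, $w_*$ is a normalized eigenfunction for $\lambda_*$. If $v\ge0$, then $w_*\ge0$, so $\lambda_*=\lambda$. ∎

In view of (4.1), we need to show that $E\to0$ implies $\int^\infty E\,dt<\infty$.

When $E$ is small, $v/\|v\|_p$ is close in $X$ to $\pm\varphi$. So $\alpha(t):=\ell(v(t))\ne0$. From now on we normalize by $\alpha$:
$$w=\frac v\alpha=\varphi+z,\qquad y=-\frac{v_t}\alpha,\qquad b=y-rw,\qquad I=\int N(rw,b).\tag{4.4}$$
Then $\ell(z)=0$ and $\|Dz\|_p=o(1)$. Here $o(1)$ denotes a quantity that tends to $0$ with $E$, uniformly over all solutions. From (4.2) and the equations for $v$ and $\varphi$,
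$$-E'\asymp I,\qquad -\Delta_pw-\lambda J(w)=F:=EJ(w)+K(rw,b),\tag{4.5}$$
$$\frac1pE\|w\|_p^p=\int B(D\varphi,Dz)-\lambda\int B(\varphi,z).\tag{4.6}$$

**Proposition 4.2.** *Suppose $E$ is sufficiently small.*

(a) *Under (G), $\mathcal N(z)\asymp E$, and $E'\le-cE$ a.e.*

(b) *If $p>2$ and $\Omega$ is arbitrary, then $\|Dz\|_p^p\le CE$, and $E'\le-cE^{2-2/p}$ a.e.*

*Proof.* (a) The first claim follows from (4.6) and Lemma 3.4. Test (4.5) with $z$. By Lemma 3.4 and (2.2),
$$c\,\mathcal N(z)\le\int Fz\le o(1)E+\delta\int N(rw,z)+C_\delta I .$$
Since $r|w|+|z|\asymp\varphi+|z|$, (2.6) gives $\int N(rw,z)\le C\mathcal N(z)$. Absorbing the small terms yields $E\le CI$.

(b) *Step 1: stability.* We have $Pw=Pz$ and $B(a,\beta)\ge c|\beta|^p$. So (2.5) gives $\|Pz\|_p^p\le CE$.

Also $\|Dz\|_p\le C\|Pz\|_p$ on $\ker\ell$. Otherwise there are $z_k\in\ker\ell$ with $\|Dz_k\|_p=1$ and $Pz_k\to0$ in $L^p$. By (2.5) they form a minimizing sequence for the Rayleigh quotient. They then subconverge to a nonzero multiple of $\varphi$, contradicting $\ell(z_k)=0$. Thus $\|Dz\|_p^p\le CE$.

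*Step 2: a truncated Picone identity.* Put
$$f=w/\varphi,\qquad a=fD\varphi,\qquad \beta=\varphi Df,\qquad \vartheta(f)=\max\{f,\tfrac14\}^{-p},$$
so that $Dw=a+\beta$. Test (4.5) with $w\vartheta(f)$, which lies in $X$ because $f\vartheta(f)$ is Lipschitz in $f$.

Use also (2.4), with $w$ in place of $z$ and
$$G=|f|^p\vartheta(f)=4^pf_-^p+\min\{4f_+,1\}^p .$$
This is allowed: the first summand is the case $G=|\cdot|^p$ applied to $w_-$, and the second is Lipschitz. Eliminating $\lambda\int|w|^p\vartheta$ between the two identities gives
$$\int Fw\,\vartheta(f)=\int p\,\vartheta(f)B(a,\beta)+f\vartheta'(f)K(a,\beta)\cdot\beta .$$
On $\{f>1/4\}$ the integrand on the right equals $p\vartheta\,(B-K\cdot\beta)\le0$.

Moreover $\int Fw=E\|w\|_p^p$. Also $|w(1-\vartheta(f))|\le C|z|$, because $f(1-\vartheta(f))$ is Lipschitz and vanishes at $f=1$. Therefore
$$E\le C\int|F||z|+C\int_{\{f\le1/4\}}(|a|+|\beta|)^p.\tag{4.7}$$

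*Step 3: the set where $f$ is small.* Let $\eta=(\varphi/2-w)_+\in X$ and $Z=\{f<1/2\}$. On $Z$ we have $|z|>\varphi/2$. Hence $|Z|=o(1)$, and $\varphi+|w|+\eta\le C|z|$ on $Z$.

Subtract (4.5) from the equation of $\varphi/2$ and test with $\eta$. This gives
$$c\|D\eta\|_p^p\le C\int_Z|z|^p+\int|F||z|\le o(1)E+\int|F||z| .$$
The last step uses $\int_Z|z|^p\le C|Z|^{1-1/\chi}\|Dz\|_p^p$ and Step 1.

On $\{f\le1/4\}$ we have $\eta/\varphi\ge\max\{\frac14,|f|\}$ and $Dw=D\varphi/2-D\eta$. So $|a|+|\beta|\le C(|D\eta|+\eta|D\varphi|/\varphi)$ there. By Hardy's inequality, the last integral in (4.7) is at most $C\|D\eta\|_p^p$. Absorbing $o(1)E$, we obtain $E\le C\int|F||z|$.

*Step 4: conclusion.* We may assume $I\le1$, so that $b$ is bounded in $L^p$. By Hölder's inequality,
$$\int|F||z|\le o(1)E+CI^{1/2}\Big(\int(|w|+|b|)^{p-2}z^2\Big)^{1/2}\le o(1)E+CI^{1/2}\|z\|_p .$$
With Steps 1 and 3 this gives $E\le CI^{1/2}E^{1/p}$. Hence $I\ge cE^{2-2/p}$. ∎

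### Consequences

If $\lambda_*>\lambda$, then (4.1) gives $\|Du(t)\|_p\le e^{-(\mu_*-\mu)t}\|Dg\|_p$. So $\psi=0$.

Suppose $\lambda_*=\lambda$. By Proposition 4.2, $E$ decays exponentially if $p\le2$, and $E=O(t^{-p/(p-2)})$ if $p>2$. In both cases $E$ is integrable. Since $r-\mu\asymp E$, (4.1) shows that $\|Du(t)\|_p$ decreases to a **positive** limit. It differs from that limit by at most $C(E(t)+\int_t^\infty E)$.

Write $u=\tilde\alpha(\varphi+z)$, where $\tilde\alpha=e^{\mu t}\alpha$ has constant sign for large $t$. Since $\int J(D\varphi)\cdot Dz=\lambda\ell(z)=0$,
$$\|Du\|_p^p=|\tilde\alpha|^p\Big(\lambda+p\int B(D\varphi,Dz)\Big).$$
So $\tilde\alpha$ has a nonzero limit, and $\psi\ne0$. After multiplying $v$ by a constant we may assume $\psi=\varphi$. Then
$$u-\varphi=(\tilde\alpha-1)\varphi+\tilde\alpha z,\qquad|\tilde\alpha-1|\le C\Big(\mathcal N(z)+E+\int_t^\infty E\Big).\tag{4.8}$$

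For $p>2$, Proposition 4.2(b) and (2.3) give $\|Dz\|_p=O(t^{-1/(p-2)})$ and $|\tilde\alpha-1|=O(t^{-2/(p-2)})$. This proves Theorem A(4).

Under (G), Proposition 4.2(a) gives $\int_t^\infty E\le CE(t)$. Then (4.8) yields, for large $t$,
$$|\tilde\alpha-1|\le CE,\qquad d^2=\mathcal N(u-\varphi)\asymp\mathcal N(z)\asymp E.\tag{4.9}$$

To finish Theorem A it remains to prove preservation of sign and the $L^\infty$ estimates.

## 5. Uniform estimates for weak solutions

**Proposition 5.1.** *Let $\Omega$ and $p$ be arbitrary, and let $v$ be a weak solution.*

(a) *If $g\le0$, then $v\le0$.*

(b) *Let $\Psi\in\{0,\varphi,-\varphi\}$ and $0<\rho\le1$. If $\int N(D\Psi,Dg-D\Psi)\le c\rho^{mp(n+1)}$, then $\|v(\rho)-\Psi\|_\infty\le C\rho$.*

*Proof.* Let $\Phi(h)=\int B(D\Psi,Dh)$. This functional is convex, coercive and $C^1$ on $X$, with $\Phi'(h)=-\Delta_p(\Psi+h)+\Delta_p\Psi$. For $w\in L^p$ define
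$$\mathcal F(w)=\inf\{\Phi(h):h\in X,\ h\ge w\text{ a.e.}\}.$$
By the direct method, the infimum is attained when finite and $\mathcal F$ is lower semicontinuous. It is also convex and nondecreasing, and $\mathcal F(w)=0$ if and only if $w\le0$.

With $L=\mu\|\Psi\|_\infty$ and $k\ge0$, put
$$w_k(t)=v(t)-\Psi-k-Lt,\qquad Y_k(t)=\mathcal F(w_k(t)).$$

*Step 1: a Lewy–Stampacchia inequality.* Fix a time at which the equation holds. Let
$$F_0=-\Delta_pv+\Delta_p\Psi=-J(v_t)-J(\mu\Psi)\le J(L)-J(v_t).$$
Let $h_k$ minimize $\Phi(h)+\int(F_0)_+(w_k-h)_+$ over all $h\in X$. The optimality condition says that $\nu:=\Phi'(h_k)$ is a function with
$$0\le\nu\le(F_0)_+,\qquad \nu=(F_0)_+\text{ on }\{h_k<w_k\},\qquad\nu=0\text{ on }\{h_k>w_k\}.$$
Since $k+Lt\ge0$, we have $(w_k-h_k)_+\in X$. Testing with it gives
$$\int\big(J(Dv)-J(D\Psi+Dh_k)\big)\cdot D(w_k-h_k)_+=\int(F_0-\nu)(w_k-h_k)_+\le0 .$$
By strict monotonicity of $J$, $h_k\ge w_k$. Consequently $\nu h_k=\nu w_k$.

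If $\tilde h\in X$ and $\tilde h\ge\tilde w$, then
$$\Phi(\tilde h)\ge\Phi(h_k)+\int\nu(\tilde h-h_k)\ge\Phi(h_k)+\int\nu(\tilde w-w_k).$$
Thus $Y_k=\Phi(h_k)$ and $\nu\in\partial\mathcal F(w_k)$. Taking $\tilde h=\tilde w=0$ gives $Y_k\le\int\nu w_k$.

*Step 2: monotonicity.* Put $s=L-v_t=-\partial_tw_k$. Where $\nu>0$, we have $s>0$ and $\nu\le C(1+s)^{p-1}$. By the chain rule, $Y_k$ is locally absolutely continuous on $[0,\infty)$ and
$$Y_k'=-\int\nu s\le0 .$$
So $Y_k(t)$ is nonincreasing in both $k$ and $t$. Taking $\Psi=0$ and $k=0$ proves (a).

*Step 3: a recursive inequality.* Let $0<\tau\le1$. Split $\int\nu w_k$ according to whether $w_k\le\tau s$ or $w_k>\tau s$. This gives
$$Y_k\le-\tau Y_k'+C\tau^{1-p}\int_{\{w_k>0\}}(1+w_k)^p .$$

Let $\Gamma(h)=\min\{|h|^p,|h|^m\}$. Then $\|\Gamma(h)\|_\chi\le C\Phi(h)$ for all $h\in X$. If $p\ge2$ or $\Psi=0$, this is Sobolev's inequality. Otherwise it follows from (2.7) with $\xi=0$, since boundedness of $\varphi$ gives $\Gamma(h)\le CN(\varphi,h)$.

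Let $k=l+\delta$ with $l\ge0$ and $0<\delta\le1$. On $\{w_k>0\}$ we have $h_l\ge w_k+\delta>\delta$. Hence $(1+w_k)^p\le C\delta^{-m\chi}\Gamma(h_l)^\chi$ there, and so
$$Y_k\le-\tau Y_k'+C\tau^{1-p}\delta^{-m\chi}Y_l^\chi .$$
Integrate over $(t,t+\delta)$ and use both monotonicities:
$$Y_k(t+\delta)\le\frac\tau\delta Y_l(t)+C\tau^{1-p}\delta^{-m\chi}Y_l(t)^{1+1/n}.$$
If $0<Y_l(t)\le1$, choose $\tau=Y_l(t)^{1/(np)}$. We obtain
$$Y_{l+\delta}(t+\delta)\le C\delta^{-m\chi}\,Y_l(t)^{1+1/(np)} .$$
This also holds if $Y_l(t)=0$.

*Step 4: iteration.* Let $t_j=\rho(1-2^{-j})$ and $y_j=Y_{t_j}(t_j)$. Then $y_j\le y_0\le\Phi(g-\Psi)\le1$, and
$$y_{j+1}\le C(2^j/\rho)^{m\chi}\,y_j^{1+1/(np)} .$$
The standard lemma on fast geometric convergence gives $y_j\to0$ provided $y_0\le c\rho^{m\chi np}=c\rho^{mp(n+1)}$. In that case $Y_\rho(\rho)=0$, that is, $v(\rho)\le\Psi+(1+L)\rho$. Applying this to $-v$ and $-\Psi$ gives the lower bound. ∎

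**End of the proof of Theorem A.** If $g\ge0$, then $v\ge0$ by part (a) applied to $-v$. So $\lambda_*=\lambda$, and $\psi>0$.

Part (b) with $\Psi=0$ and $\rho=1$, together with homogeneity, gives $\|v(t+1)\|_\infty\le C\|Dv(t)\|_p$. With Section 4, this completes (1) and (2), and (3) when $\psi=0$.

Now let $\psi=\varphi$. For large $t$ take $\rho=C\sup_{[t-1,t]}d^{\,\theta}\le1$; if $\rho=0$ there is nothing to prove. Apply (b) to the solution $s\mapsto e^{\mu(t-\rho)}v(t-\rho+s)$, whose initial value is $u(t-\rho)$. We get $\|e^{-\mu\rho}u(t)-\varphi\|_\infty\le C\rho$. Hence $\|u(t)-\varphi\|_\infty\le C\rho$. Since $d(t)\to0$, this proves (3). ∎

## 6. The exact rate

Assume (G). For $\zeta\in H$ and $t\ge0$ define
$$\mathcal E_\zeta(t)=\frac{p(p-1)}2\sum_{j\ge2}(\Lambda_j-\lambda)(\zeta,\eta_j)^2e^{-2\gamma_jt}.$$

**Proposition 6.1.** *Let $v_k$ be weak solutions with $E_k(0)=O(\varepsilon_k^2)$, where $\varepsilon_k\to0$. Define $z_k$ by (4.4). Along a subsequence, $z_k(0)$ has a strong tangent $\zeta^0\in H$, and*
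$$\varepsilon_k^{-2}E_k(t)\to\mathcal E_{\zeta^0}(t)\quad(0<t<3),\qquad \mathcal E_{\zeta^0}(0)\le\liminf\varepsilon_k^{-2}E_k(0).$$

*Proof.* *Step 1: equations and bounds.* In (4.4) write $y=\mu(\varphi+q)$. The equation $-\Delta_pw=J(y)$ and the identity $w_t=-y+\ell(y)w$ become
$$\int K(D\varphi,Dz)\cdot D\eta=\lambda\int K(\varphi,q)\eta\qquad(\eta\in X),\tag{6.1}$$
$$z_t=\mu\big(z-q+\ell(q)(\varphi+z)\big).\tag{6.2}$$
Since $\mu q=\mu z+(r-\mu)w+b$, two applications of (2.1) give
$$\int N(\varphi,q)\le C\int\big(N(\mu\varphi,\mu z)+N(\mu w,(r-\mu)w)+N(rw,b)\big)\le C(E-E').$$
Here we used (2.6), (4.5) and Proposition 4.2(a). Thus, with $S=\Omega\times(0,3)$,
$$\sup_t\mathcal N(z_k(t))+\int_SN(\varphi,q_k)=O(\varepsilon_k^2).$$

*Step 2: compactness.* Pass to a subsequence such that $q_k$ has a tangent $\kappa\in L^2(0,3;\mathcal L^2)$ at $\varphi$ on $S$. The sequence $\varphi^{p-1}q_k/\varepsilon_k$ converges weakly in $L^1(S)$, so it is uniformly integrable. By (6.2), the curves $z_k/\varepsilon_k$ are therefore equicontinuous in $\mathcal L^1:=L^1(\varphi^{p-1}dx)$.

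By Lemma 3.2 their values at each time are precompact in $\mathcal L^1$. By the Arzelà–Ascoli theorem, a subsequence satisfies $z_k/\varepsilon_k\to\zeta$ in $C([0,3];\mathcal L^1)$.

At each time the limit in Lemma 3.2 is now determined. So for every $t$, along this whole subsequence, $z_k(t)$ has strong tangent $\zeta(t)\in H$ and $Dz_k(t)$ has tangent $D\zeta(t)$. The bounds are uniform in $t$. Hence $\zeta$ is bounded in $H$, and by dominated convergence the same tangent statements hold on $S$.

*Step 3: the limit equation.* Use $\varepsilon_k\eta$, with $\eta\in H_0$, as test function in (6.1). Integrate over a time interval and apply Lemma 3.1(c). Since $H_0$ is dense in the separable space $H$, for a.e. $t$ we get
$$Q(\zeta,\eta)=\lambda(\kappa,\eta)\qquad\text{for all }\eta\in H.\tag{6.3}$$
Taking $\eta=\varphi$ gives $\ell(\kappa)=\ell(\zeta)=0$.

Passing to the weak limit in the time-integrated form of (6.2) gives $\zeta_t=\mu(\zeta-\kappa)$ in $L^2(0,3;\mathcal L^2)$. Combining this with (6.3) for $\eta=\eta_j$, and writing $\zeta^0=\zeta(0)$, we find
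$$(\zeta(t),\eta_j)=e^{-\gamma_jt}(\zeta^0,\eta_j).$$

*Step 4: convergence of the energy.* Take $\eta=z_k$ in (6.1) and integrate over $(s,t)$. By Lemma 3.1(c) and (6.3),
$$\varepsilon_k^{-2}\int_s^t\!\!\int K(D\varphi,Dz_k)\cdot Dz_k\ \longrightarrow\ (p-1)\lambda\int_s^t(\kappa,\zeta)=\int_s^t\!\!\int A(D\varphi)D\zeta\cdot D\zeta .$$
So the sum of the two quantities in Lemma 3.1(b) converges to the sum of their lower bounds. Each therefore converges to its lower bound. In particular,
$$\varepsilon_k^{-2}\int_s^t\!\!\int B(D\varphi,Dz_k)\to\frac{p-1}2\int_s^tQ(\zeta,\zeta).$$
The tangent of $z_k$ is strong, and $\|w_k\|_p\to1$ uniformly in time. So (4.6) gives
$$\varepsilon_k^{-2}\int_s^tE_k\to\frac{p(p-1)}2\int_s^t\big(Q(\zeta,\zeta)-\lambda(\zeta,\zeta)\big)=\int_s^t\mathcal E_{\zeta^0}.$$
Each $E_k$ is nonincreasing and $\mathcal E_{\zeta^0}$ is continuous on $[0,3]$. Both assertions follow. ∎

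**Lemma 6.2.** *Let $\sigma\in[0,\infty)\setminus\{\gamma_2,\gamma_3,\dots\}$ and $\varrho=e^{-2\sigma}$.*

(a) *There is no sequence of weak solutions with $0<E_k(0)\to0$ and*
$$\liminf\frac{E_k(1)}{E_k(0)}\ge\varrho\ge\limsup\frac{E_k(2)}{E_k(1)} .$$

(b) *There is $\delta_\sigma>0$ such that, if $0<E(0)<\delta_\sigma$ and $E(1)\ge\varrho E(0)$, then $E(i+1)\ge\varrho E(i)$ for all $i\in\mathbb N$.*

*Proof.* (a) Given such a sequence, apply Proposition 6.1 with $\varepsilon_k^2=E_k(0)$. The limit has the form $\mathcal E(t)=\sum_{j\ge2}c_je^{-2\gamma_jt}$ with $c_j\ge0$. It satisfies $\mathcal E(1)\ge\varrho\ge\varrho\,\mathcal E(0)$ and $\mathcal E(2)\le\varrho\,\mathcal E(1)$. Hence
$$\sum_{j\ge2}c_j(e^{-2\gamma_j}-\varrho)^2=\mathcal E(2)-2\varrho\,\mathcal E(1)+\varrho^2\mathcal E(0)\le0 .$$
So all $c_j$ vanish, contradicting $\mathcal E(1)\ge\varrho$.

(b) By (a), the conclusion holds for $i=1$ if $\delta_\sigma$ is small. Since $E$ is nonincreasing, we can translate in time and use induction. ∎

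**Proof of Theorem B.**

(1) By (4.9) it suffices to study $E$. If $E$ vanishes at some time, it vanishes from then on, and $\gamma(v)=\infty$. Otherwise put
$$\sigma_i=\tfrac12\log\frac{E(i)}{E(i+1)}\ge0 .$$
Let $\sigma>\liminf\sigma_i$ lie outside the discrete set $\{\gamma_j\}$. By Lemma 6.2(b), $\sigma_i\le\sigma$ for all large $i$. Hence $\sigma_i$ converges to some $\gamma\in[0,\infty]$.

If $\gamma$ is finite, Lemma 6.2(a) applied to the translates $v(\cdot+i)$ shows that $\gamma\in\{\gamma_2,\gamma_3,\dots\}$. By monotonicity of $E$, $-\frac1{2t}\log E(t)\to\gamma$. The stated bounds follow from (2.3) and Theorem A(3).

(2) Choose $\sigma>\gamma_2$ such that $(\gamma_2,\sigma]$ contains no $\gamma_j$. The quantity $\mathcal E_\eta(1)-e^{-2\sigma}\mathcal E_\eta(0)$ is continuous in $\eta\in H$ and positive at $\eta_2$. So it is positive at some $\eta\in H_0$. Subtracting a multiple of $\varphi$, we may assume $\ell(\eta)=0$. The sets
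$$U_\varepsilon=\{s(\varphi+\varepsilon\eta+h):\ s\ne0,\ h\in X,\ \ell(h)=0,\ \|Dh\|_p<\varepsilon^3\}$$
are open in $X$.

Let $\varepsilon_k\to0$, and take any weak solutions with data in $U_{\varepsilon_k}$. Then $z_k(0)=\varepsilon_k\eta+h_k$, and $\mathcal N(h_k)=o(\varepsilon_k^2)$ by (2.3). So $z_k(0)$ and $Dz_k(0)$ have strong tangents $\eta$ and $D\eta$. By (4.6), Lemma 3.1(b) and Proposition 6.1,
$$\varepsilon_k^{-2}E_k(0)\to\mathcal E_\eta(0)>0,\qquad\varepsilon_k^{-2}E_k(1)\to\mathcal E_\eta(1).$$
Hence, for small $\varepsilon$, every weak solution with data in $U_\varepsilon$ satisfies
$$0<E(0)<\min\{\delta_\sigma,\lambda_2-\lambda\},\qquad E(1)\ge e^{-2\sigma}E(0).$$
Theorem A gives $\psi\ne0$, and Lemma 6.2(b) gives $\gamma(v)\le\sigma$. By (1), $\gamma(v)=\gamma_2$.

(3) If $\gamma(v)<\infty$, the $\sigma_i$ are bounded, so $E(t+1)\ge cE(t)$. Given $t_k\to\infty$, apply Proposition 6.1 to $v(\cdot+t_k)$ with $\varepsilon_k^2=E(t_k)$. Then $\mathcal E_{\zeta^0}(1)\ge c$, so $\zeta^0\ne0$.

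It follows that $\|z(t)\|_{\mathcal L^1}\ge c\sqrt{E(t)}$ for large $t$. Since $\varphi$ is bounded, (4.8) and (4.9) give, for large $t$,
$$\|u-\varphi\|_1\ge c\sqrt E-CE\ge c'd .\qquad∎$$

## 7. Lipschitz domains satisfy (G)

For intervals and $C^2$ domains, (G) follows from $\varphi\in C^1(\overline\Omega)$ and Hopf's lemma. For Lipschitz domains we use the following result of Lewis and Nyström [LN].

> Let $D$ be a bounded Lipschitz domain with constants $M,r_0$. Let $x_0\in\partial D$ and $0<r<r_0$. Let $U>0$ be $p$-harmonic in $D\cap B(x_0,2r)$, continuous on the closure of this set, and zero on $\partial D\cap B(x_0,2r)$. Then $|DU|\asymp U/\operatorname{dist}(\cdot,\partial D)$ in $D\cap B(x_0,r/C)$, with constants depending only on $p,n,M$.

**Proposition 7.1.** *If $\Omega$ is Lipschitz, then $|D\varphi|\ge\varphi$ outside a compact subset of $\Omega$.*

*Proof.* Suppose that $|D\varphi(x_k)|<\varphi(x_k)$ and $\delta_k=\operatorname{dist}(x_k,\partial\Omega)\to0$. Choose $\bar x_k\in\partial\Omega$ with $|x_k-\bar x_k|=\delta_k$. Extend $\varphi$ by zero and put
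$$U_k(y)=\frac{\varphi(\bar x_k+\delta_ky)}{\varphi(x_k)},\qquad\Omega_k=\frac{\Omega-\bar x_k}{\delta_k},\qquad y_k=\frac{x_k-\bar x_k}{\delta_k}.$$
Along a subsequence, the graphs defining $\Omega_k$ converge locally uniformly, so $\Omega_k$ converges to a Lipschitz epigraph $\Omega_\infty$. We may also assume $y_k\to y_\infty$, and then $B(y_\infty,1)\subset\Omega_\infty$.

We have $U_k(y_k)=1$ and $-\Delta_pU_k\le\lambda\delta_k^pU_k^{p-1}$ in $\mathbb R^n$, with equality in $\Omega_k$. Fix $\rho>0$. For large $k$, Harnack chains give
$$U_k\le C_\rho\operatorname{dist}(\cdot,\partial\Omega_k)^{-s}\quad\text{in }\Omega_k\cap B(0,\rho),$$
with $C_\rho$ and $s>0$ independent of $k$. So $U_k^{1/(2s)}$ is bounded in $L^1(B(0,\rho))$. The local maximum estimate for subsolutions, which holds with any positive exponent, then bounds $U_k$ in $B(0,\rho/2)$.

We now use the boundary Hölder estimate under a uniform exterior cone condition, and the interior $C^{1,\alpha}$ estimate. A subsequence of $U_k$ converges to some $U$, locally uniformly in $\mathbb R^n$ and in $C^1_{\rm loc}(\Omega_\infty)$. The limit is $p$-harmonic in $\Omega_\infty$ and vanishes on $\partial\Omega_\infty$. It is positive in $\Omega_\infty$, since $U(y_\infty)=1$. Moreover $DU(y_\infty)=0$, because $|DU_k(y_k)|<\delta_k$.

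Apply the quoted result at $x_0=0$ to $U(\rho\,\cdot)$, in a bounded truncation of $\Omega_\infty/\rho$. The Lipschitz constants do not depend on $\rho$. For large $\rho$ we get $DU(y_\infty)\ne0$, a contradiction. ∎
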